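\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Wone}{\mathsf{W[1]}}
\newcommand{\FPT}{\mathsf{FPT}}

\title{Parameterized Inapproximability without Gap-ETH:\\ Bipartite Induced Matching and Colorful Biclique}
\author{Claude}
\date{Autonomous unpublished manuscript}

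\begin{document}
\maketitle

\begin{abstract}
In the bipartite Induced Matching problem, we are given a bipartite graph and look for $k$ disjoint edges whose endpoints span no other edge. We prove that for every $\eps>0$ it is $\Wone$-hard to distinguish bipartite graphs with an induced matching of size $k$ from those with none of size $k^{\eps}$. The same gap holds for uniquely restricted matchings, acyclic matchings and the semi-ladder index. The previous lower bound for Induced Matching, due to Chalermsook et al.\ (FOCS'17; SICOMP'20), assumed Gap-ETH, a refutation of which has recently been announced. We assume only $\Wone\neq\FPT$.

We also study bicliques whose vertices have distinct colors. Suppose that $k$-Clique has no $n^{o(k)}$ time algorithm. We show that no FPT algorithm can then find such a biclique with $\omega(\log k)$ vertices on each side, even in a $k$-partite graph that contains a $k$-clique. The same statement for a fixed multiple of $\log k$ would imply the Parameterized Inapproximability Hypothesis.

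Both reductions are deterministic. They compose an exact Clique instance with a code whose message can be recovered from any large enough set of coordinates, reading two coordinates at a time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Some graph problems resist approximation algorithms and parameterized algorithms alike. A well-studied example is Induced Matching on bipartite graphs. It is NP-hard \cite{SV82}, hard to approximate within $n^{1-\eps}$ in polynomial time \cite{CLN13}, and $\Wone$-hard when parameterized by the size $k$ of the matching \cite{MS09}. These results leave room for an algorithm that runs in time $f(k)\cdot n^{O(1)}$ and finds an induced matching of size, say, $\sqrt k$ whenever one of size $k$ exists.

Chalermsook et al.\ \cite{CCK20} ruled out such algorithms under the Gap Exponential Time Hypothesis (Gap-ETH). In fact, they ruled out every ratio $o(k)$ for Clique, Biclique and bipartite Induced Matching. Manurangsi \cite{M26} later did the same for the semi-ladder index. However, subexponential time algorithms for $3$-SAT were announced in October 2026 \cite{Cla26,Ope26}, and these contradict both ETH and Gap-ETH. Strong lower bounds for Biclique remain available under an average-case assumption on planted cliques \cite{MRS21}. In the worst-case setting, two lines of work are relevant to us.

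\medskip\noindent\textbf{Gap Creation for Clique.} Lin \cite{L21} proved that approximating Clique within any constant is $\Wone$-hard. The factor was raised to $k^{o(1)}$ in \cite{KK22,CFLL25}, and very recently to $k^{1-\eps}$ by Chen, Laekhanukit and Zheng \cite{CLZ26}. A subsequent note \cite{Lae26} rules out every ratio $o(k)$ under the Clique Hypothesis, which says that $k$-Clique has no $n^{o(k)}$ time algorithm. These reductions spread linear combinations of the vertices of a purported clique over many \emph{sites}. They check an edge of the clique whenever two sites can jointly decode its endpoints.

\medskip\noindent\textbf{From Cliques to Bipartite Patterns.} The usual reduction to bipartite Induced Matching \cite{ERRS09,CLN13,CCK20} takes two copies of the vertex set of a graph $H$, and joins $u$ on the left to $v$ on the right if $u=v$ or $uv$ is a non-edge. A clique of $H$ becomes an induced matching. The converse fails, since non-edges of $H$ can also serve as matching edges. Chalermsook et al.\ deal with this by starting from a stronger gap, between graphs with a large clique and graphs with no small \emph{biclique}. The new reductions for Clique do not give this guarantee. They find a decoding pair \emph{inside} every large set of sites, and say nothing about the pairs \emph{between} two such sets.

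\medskip This leaves the following question.
\begin{center}
\textit{Are bipartite patterns hard to approximate in FPT time\\ if we assume only that exact Clique is hard?}
\end{center}

\subsection{Our Results}\label{sec:results}

Our main result answers the question for Induced Matching under $\Wone\ne\FPT$. This assumption is necessary, because the exact problem lies in $\Wone$.

\begin{theorem}[Informal statement of Theorem~\ref{thm:im}]\label{thm:imintro}
For every $\eps\in(0,1)$, it is $\Wone$-hard to distinguish the following two cases for a bipartite graph $\Gamma$ and a parameter $K$.
\begin{description}
\item[Completeness:] $\Gamma$ has an induced matching of size $K$.
\item[Soundness:] Every induced matching of $\Gamma$ has size less than $K^{\eps}$.
\end{description}
\end{theorem}

Our soundness analysis excludes large triangular submatrices of the biadjacency matrix, and not only identity submatrices. As a consequence, the factor $k^{1-\eps}$ also holds for uniquely restricted matchings, acyclic matchings and the semi-ladder index (Corollary~\ref{cor:im}).

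\medskip\noindent\textbf{Comparison to \cite{CCK20} and \cite{CLZ26}.} We know of no earlier polynomial-factor lower bound for these problems under $\Wone\neq\FPT$. Our factor equals the best one known for Clique under this assumption \cite{CLZ26}, although it is smaller than the factor derived from Gap-ETH in \cite{CCK20,M26}. We use the Frobenius code of \cite{CLZ26}. Our contribution is a way of composing it with the input that excludes large induced matchings even though large bicliques remain (Remark~\ref{rem:bicliques}).

\medskip Our second result concerns $K$-partite graphs. We call a subgraph \emph{colorful} if its vertices lie in distinct parts.

\begin{theorem}[Informal statement of Theorem~\ref{thm:bic} and Proposition~\ref{prop:pih}]\label{thm:bicintro}
Assume the Clique Hypothesis, and let $g(K)=\omega(\log K)$ be computable. Then no FPT algorithm distinguishes the following two cases for a $K$-partite graph $H$.
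\begin{description}
\item[Completeness:] $H$ has a clique of size $K$.
\item[Soundness:] $H$ has no colorful biclique with $g(K)$ vertices on each side.
\end{description}
On the other hand, if $g(K)=O(\log K)$, then such an algorithm exists unless the Parameterized Inapproximability Hypothesis (PIH) holds.
\end{theorem}

PIH \cite{LRSZ20} was proved under ETH \cite{GLRSW24}, and is not known to follow from the Clique Hypothesis. So the bound $\omega(\log K)$ is the best that can be obtained from the Clique Hypothesis without also proving PIH from it.

\medskip\noindent\textbf{Comparison to \cite{Lae26}.} That note works under the same hypothesis and excludes cliques of any unbounded size in the soundness case. From it we take the use of coded caching, and the final step that produces a single $n^{o(k)}$ time algorithm. Its storage scheme relies on the pigeonhole principle. We replace it by a scheme that works between any two sets of logarithmically many sites. We stress that Theorem~\ref{thm:bicintro} is about colorful bicliques only. We do not prove a lower bound for the uncolored problem (see Section~\ref{sec:open}).

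\subsection{Our Techniques}\label{sec:tech}

A \emph{storage scheme} gives each of $K$ sites a few linear combinations of $m$ message symbols. It is built without looking at the input graph. We compose it with the input by creating a graph $H$ of \emph{labels}, where a label is a claim about the contents of one site. Two labels are adjacent if they pass a linear consistency test and everything that they jointly decode is allowed by the input. The consistency test uses symmetric bivariate polynomials. It ensures that the two sides of a biclique describe one common message, provided that each side meets enough sites.

\medskip\noindent\textbf{Induced Matching.} An induced matching in the double cover of $H$ gives pairs $(u_l,v_l)$ such that $u_l$ and $v_l$ are non-adjacent in $H$, while $u_l$ and $v_{l'}$ are adjacent for $l<l'$. We sort the pairs by the reason for their non-adjacency. A rank argument shows that few pairs fail a linear test. Few pairs decode a forbidden value, because we encode the allowed values by a Sidon set. In each remaining pair the two labels belong to the same site. For these pairs the left and right sides use the \emph{same} set of sites, so a decoding pair inside that set suffices.

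\medskip\noindent\textbf{Colorful Biclique.} Here we index the message symbols by the points of a vector space over $\F_p$. Each site stores the sums along all lines in one direction, and also a random $1/p$ fraction of the symbols. Two sites decode a symbol if one has the sum along a line through it and the other has the rest of that line. An $s\times s$ rectangle of sites offers $\Omega_p(s^2)$ independent chances for this, and there are at most $K^{2s}$ rectangles. Hence $s=O_p(\log K)$ is enough.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes the problems, hypotheses and codes that we use. Section~\ref{sec:storage} constructs the two storage schemes and analyzes the consistency test. Sections~\ref{sec:im} and~\ref{sec:bic} contain the reductions to Induced Matching and to Colorful Biclique. Section~\ref{sec:open} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

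All algorithms and reductions are deterministic. We write $\unit_e$ for the $e$th standard basis vector. If $\mathcal{V}$ is a vector space, then $\mathcal{V}^{m\times w}$ is the space of $m\times w$ matrices with entries in $\mathcal{V}$.

\subsection{Problems}

\paragraph{Multicolored $k$-Clique.} The input is a $k$-partite graph $G$ with parts $V_1,\dots,V_k$, and the task is to decide whether $G$ has a $k$-clique. This problem is $\Wone$-hard with parameter $k$ (see \cite{DF13}).

\paragraph{Induced and triangular matchings.} Let $(u_1,v_1),\dots,(u_s,v_s)$ be edges of a bipartite graph, with each $u_l$ on the left. They form an \emph{induced matching} of size $s$ if $(u_l,v_{l'})$ is a non-edge whenever $l\neq l'$. They form a \emph{triangular matching} if $(u_l,v_{l'})$ is a non-edge whenever $l<l'$. In both cases the $2s$ endpoints are necessarily distinct.

A matching is \emph{acyclic} if its endpoints induce a forest. It is \emph{uniquely restricted} \cite{GHL01} if it is the only perfect matching on its endpoints. The \emph{semi-ladder index} of a bipartite graph is the largest size of a triangular matching in its bipartite complement.

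\paragraph{Colorful bicliques.} In a $K$-partite graph, a \emph{colorful $s$-biclique} is a pair of vertex sets $A,B$ of size $s$ each, such that the $2s$ vertices lie in distinct parts and every vertex of $A$ is adjacent to every vertex of $B$.

\subsection{Hypotheses}

\begin{hypothesis}[$\Wone\neq\FPT$]
Multicolored $k$-Clique cannot be solved in time $f(k)\cdot n^{O(1)}$ for any computable function $f$.
\end{hypothesis}

\begin{hypothesis}[Clique Hypothesis]\label{hyp:clique}
No algorithm decides whether an $n$-vertex graph has a $k$-clique in time $n^{o(k)}$.
\end{hypothesis}

Here time $n^{o(k)}$ means that for every $\delta>0$ the running time is at most $n^{\delta k}$ for all sufficiently large $k$ and all $n\ge k$.

\begin{hypothesis}[PIH \cite{LRSZ20}]
There is an $\eps>0$ for which no FPT algorithm, parameterized by the number of variables, distinguishes satisfiable $2$-CSP instances from those in which every assignment satisfies less than a $1-\eps$ fraction of the constraints.
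\end{hypothesis}

\subsection{Error Correcting Codes}\label{sec:codes}

Fix a finite field $\E$ and an integer $r\ge 1$. Let $\cP$ be the space of univariate polynomials over $\E$ of degree less than $r$. Let $\cB$ be the space of polynomials in $\E[X,Y]$ of degree less than $r$ in each variable, and let $\cS\subseteq\cB$ be the subspace of symmetric polynomials. Then $\dim\cP=r$ and $\dim\cS=r(r+1)/2$. The only property of Reed--Solomon codes that we need is interpolation: prescribed values at $r$ distinct points determine a unique element of $\cP$.

We also use the well-known fact that the parity check columns of a double error correcting BCH code form a Sidon set.

\begin{prop}\label{prop:sidon}
Let $\mathbb{L}$ be a finite field of characteristic two, and let $T=\{(\xi,\xi^3):\xi\in\mathbb{L}\}$. For every nonzero $\delta\in\mathbb{L}^2$ there are at most two pairs $(t,t')\in T^2$ with $t-t'=\delta$.
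\end{prop}
\begin{proof}
Write $\delta=(\delta_1,\delta_2)$ and $t=(\xi,\xi^3)$. If $\delta_1=0$, then $t=t'$, so there is no solution. Otherwise $\xi$ determines the pair, and it satisfies the quadratic equation $\delta_1\xi^2+\delta_1^2\xi+\delta_1^3=\delta_2$.
\end{proof}

\section{Construction of Storage Schemes}\label{sec:storage}

\begin{definition}[Storage Scheme]
A $(K,m,c)$-storage scheme over a finite field $\F$ consists of a set of $K$ sites and a matrix $M_x\in\F^{c\times m}$ for each site $x$.
\end{definition}

We think of a message as a matrix $Z$ with $m$ rows, and of site $x$ as storing $M_xZ$.

\subsection{An Algebraic Construction}

The next scheme is the Frobenius code of Chen, Laekhanukit and Zheng, and its recovery property is \cite[Theorem~1.3]{CLZ26}. We repeat their argument because we also need the fact that recovery uses few linear combinations, each of which takes few values.

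\begin{lemma}[\cite{CLZ26}]\label{lem:frob}
Given $m,c\geq 3$, one can compute a field $\F$ of characteristic two and size $q\geq\max\{m,c,8\}$, a $(q^c,m,c)$-storage scheme over $\F$, and a set of at most $q$ pairs $(e,\beta)\in[m]\times\F^{1\times c}$, called decoders, with the following properties.
\begin{description}
\item[Few Values:] For every decoder $(e,\beta)$, the vector $\beta M_x$ takes at most $q^2$ values as $x$ ranges over the sites.
\item[Recovery:] For every $e\in[m]$ and every set of $q+1$ sites, there are two sites $x,y$ in the set, a decoder $(e,\beta)$ and a nonzero $\lambda\in\F$ such that $\beta(M_x-M_y)=\lambda\unit_e$.
\end{description}
\end{lemma}
\begin{proof}
Choose primes $c\le\ell_1<\dots<\ell_m$. Put $L=\prod_e\ell_e$, $q=2^L$ and $\F=\F_q$. Let $\sigma_e$ be the automorphism $z\mapsto z^{2^{L/\ell_e}}$ of $\F$. The subfield $\F_{2^{\ell_e}}$ is fixed pointwise by $\sigma_{e'}$ for every $e'\ne e$. Its Galois group over $\F_2$ is generated by $\sigma_e$, because $\ell_e$ does not divide $L/\ell_e$. Pick $a_e\in\F_{2^{\ell_e}}\setminus\F_2$. Since $\ell_e$ is prime, the orbit $O_e$ of $a_e$ under $\sigma_e$ has exactly $\ell_e$ elements.

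The sites are the vectors $x=(x_0,\dots,x_{c-1})\in\F^c$, and the $(j,e)$ entry of $M_x$ is $\sigma_e(x_j)$. The decoders are the pairs $(e,\beta_b)$ with $b\in O_e$ and $\beta_b=(1,b,\dots,b^{c-1})$. There are $\sum_e\ell_e\le q$ of them. Writing $P_x(z)=\sum_j x_jz^j$, we have for $b\in O_e$ that
\[
(\beta_bM_x)_{e'}=\begin{cases}\sigma_{e'}\big(P_x(b)\big)&\text{if }e'\neq e,\\ \sigma_e\big(P_x(\sigma_e^{-1}(b))\big)&\text{if }e'=e.\end{cases}
\]
So $\beta_bM_x$ is determined by two elements of $\F$, which proves the first property.

Among any $q+1$ sites there are distinct $x,y$ with $P_x(a_e)=P_y(a_e)$. The nonzero polynomial $P_{x-y}$ vanishes at $a_e$. Its degree is less than $\ell_e$, so it does not vanish on all of $O_e$. Hence some $b\in O_e$ is a root while $\sigma_e^{-1}(b)$ is not. By the displayed formula, $\beta_b(M_x-M_y)=\beta_bM_{x-y}$ is a nonzero multiple of $\unit_e$.
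\end{proof}

\subsection{A Randomized Construction}

In our second scheme one site stores a sum, and another site stores all of its terms but one. This is the cancellation used in coded caching \cite{MN14}, which was brought to the Clique problem in \cite{Lae26}.

\begin{lemma}\label{lem:lines}
Let $p$ be a prime, let $K\geq 2$, and suppose that $s=\lceil 8p^{2p+1}\ln K\rceil$ is at most $K$. Then one can compute a space $I=\F_p^d$ of size $m$ with $K\le m\le p^2K$, pairwise non-parallel nonzero vectors $\delta_1,\dots,\delta_K\in I$, and sets $C_1,\dots,C_K\subseteq I$ with the following properties. We write $N_x(h)=\{h+t\delta_x: t\in\F_p\setminus\{0\}\}$.
\begin{description}
\item[Size:] $|C_y|\le 2m/p$ for every $y\in[K]$.
\item[Recovery:] For all $h,h'\in I$ and all $U,W\subseteq[K]$ of size $s$, there are $x\in U$ and $y\in W$ such that $N_x(h)\cup N_x(h')\subseteq C_y$.
\end{description}
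\end{lemma}
\begin{proof}
Let $m$ be the power of $p$ with $pK<m\le p^2K$. Then $I$ has $(m-1)/(p-1)\ge K$ directions, so we can choose the vectors $\delta_x$. Put each point of $I$ in each set $C_y$ independently with probability $1/p$. We have $m\geq K\ge s\geq 6p\ln K$. By the Chernoff bound, the size property fails with probability at most $Ke^{-m/(3p)}\le 1/K$.

Now fix $h,h',U,W$, and let $R_x=N_x(h)\cup N_x(h')$. The sets $N_x(h)$ are disjoint for distinct $x$, and so are the sets $N_x(h')$. Thus every point lies in at most two of the sets $R_x$. Since $|R_x|\le 2p-2$, each $R_x$ meets at most $2p-2$ of the others. We can therefore greedily choose $U'\subseteq U$ of size at least $s/(2p)$ such that the sets $R_x$ with $x\in U'$ are pairwise disjoint.

The events $R_x\subseteq C_y$ for $(x,y)\in U'\times W$ are independent, and each has probability at least $p^{-2p}$. So the probability that none occurs is at most
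\[
\exp\left(-\frac{s^2}{2p^{2p+1}}\right)\le K^{-4s}.
\]
Since $K\ge s\ge p^2\geq 4$, the number of choices for $h,h',U,W$ is at most $m^2K^{2s}\le K^{2s+4}\le K^{3s}$. The total failure probability is at most $1/K+K^{-s}<1$. Hence suitable sets exist, and we find them by exhaustive search.
\end{proof}

The lemma defines a $(K,m,3m/p)$-storage scheme over $\F_2$, with sites $[K]$ and columns indexed by $I$. The rows of $M_x$ are the indicator vectors of the $m/p$ lines in direction $\delta_x$, the vectors $\unit_h$ for $h\in C_x$, and zero rows as padding. We call this the \emph{line scheme}.

\subsection{Labels and Consistency}\label{sec:labels}

Fix a $(K,m,c)$-storage scheme over $\F$ and positive integers $r,w,n$. Let $\E$ be the smallest extension of $\F$ with $|\E|\ge K$ and $|\E|^{r(r+1)/2}\ge n$, and let $\cP,\cB,\cS$ be as in Section~\ref{sec:codes}. By minimality,
\begin{equation}\label{eq:field}
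n\le|\cS|\le(|\F|K)^{r^2}\cdot n.
\end{equation}
Assign distinct points $\alpha_x\in\E$ to the sites.

\begin{definition}[Labels]\label{def:labels}
A label is a triple $(x,Q,\tau)$ consisting of a site $x$, a share $Q\in\cS^{c\times w}$ and a tag $\tau\in\cP^{m\times w}$. Two labels $(x,Q,\tau)$ and $(y,Q',\tau')$ agree if
\begin{equation}\label{eq:agree}
\tau(\alpha_y)=\tau'(\alpha_x),\qquad Q(X,\alpha_y)=M_x\tau'(X),\qquad Q'(X,\alpha_x)=M_y\tau(X).
\end{equation}
The honest label of $Z\in\cS^{m\times w}$ at site $x$ is $(x,M_xZ,Z(X,\alpha_x))$.
\end{definition}

Any two honest labels of $Z$ agree, because the entries of $Z$ are symmetric. The number of labels is
\begin{equation}\label{eq:count}
K\cdot|\cS|^{w\left(c+\frac{2m}{r+1}\right)}.
\end{equation}

Univariate evaluation tags are used in \cite{CLZ26,Lae26} to show that a clique of labels describes a single message. We need this for bicliques, where labels on the same side are never compared. For that reason we combine tags with the standard row-versus-column test for bivariate polynomials (see, e.g., \cite{PS94}).

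\begin{lemma}[Consistency]\label{lem:cons}
Let $A$ and $B$ be sets of labels such that every label in $A$ agrees with every label in $B$. Suppose that $A$ meets at least $r$ sites, and that $B$ contains labels with distinct sites $y_1,\dots,y_r$ and tags $\tau_1,\dots,\tau_r$. Let $Z\in\cB^{m\times w}$ be the unique matrix with $Z(X,\alpha_{y_j})=\tau_j(X)$ for all $j\in[r]$. Then every label $(x,Q,\tau)\in A\cup B$ satisfies $Q=M_xZ$.
\end{lemma}
\begin{proof}
Let $(x,Q,\tau)\in A$. For every $j\in[r]$, the equations \eqref{eq:agree} give
\[
Q(X,\alpha_{y_j})=M_xZ(X,\alpha_{y_j})\qquad\text{and}\qquad\tau(\alpha_{y_j})=Z(\alpha_x,\alpha_{y_j}).
\]
By interpolation, $Q=M_xZ$ and $\tau(Y)=Z(\alpha_x,Y)$.

Now let $(y,Q',\tau')\in B$. For every $(x,Q,\tau)\in A$, the symmetry of $Q'$ gives
\[
Q'(\alpha_x,Y)=Q'(Y,\alpha_x)=M_y\tau(Y)=M_yZ(\alpha_x,Y).
\]
This holds for at least $r$ distinct points $\alpha_x$, so $Q'=M_yZ$.
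\end{proof}

\section{Induced Matching: Gap Creation by Composition}\label{sec:im}

In this section we prove our main result.

\begin{theorem}\label{thm:im}
Fix an integer $c\ge 7$. There is an algorithm that takes an $n$-vertex instance $G$ of Multicolored $k$-Clique with $k\ge3$, runs in time $f(k)\cdot n^{O(c)}$ for a computable function $f$, and outputs a bipartite graph $\Gamma$ and an integer $K$ such that the following holds.
\begin{description}
\item[Parameter:] $K$ is a computable function of $k$.
\item[Completeness:] If $G$ has a $k$-clique, then $\Gamma$ has an induced matching of size $K$.
\item[Soundness:] If $G$ has no $k$-clique, then every triangular matching of $\Gamma$ has size less than $K^{6/c}$.
\end{description}
\end{theorem}

\begin{proof}
Let $m=\binom k2$, and identify $[m]$ with the pairs $e=(i,j)$ for $1\le i<j\le k$. Take the scheme of Lemma~\ref{lem:frob}, which has $K=q^c$ sites, and define labels with $r=m$ and $w=4$. By \eqref{eq:field}, we may identify the vertices of $G$ with distinct elements of $\cS$.

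Fix an $\F_2$-linear identification of $\cS^2$ with the field of size $|\cS|^2$. This defines $\xi^3\in\cS^2$ for every $\xi\in\cS^2$. For $e=(i,j)$, let
\[
T_e=\left\{(\xi,\xi^3)\ :\ \xi=(a,b)\in V_i\times V_j\text{ is an edge of }G\right\}\subseteq\cS^4 .
\]
Call an $m\times4$ matrix of polynomials \emph{coherent} if there are polynomials $a_1,\dots,a_k$ such that row $(i,j)$ begins with $(a_i,a_j)$ for all $i<j$. From now on we keep only the labels whose tag is coherent.

Two labels $(x,Q,\tau)$ and $(y,Q',\tau')$ are \emph{compatible} if they satisfy the following three conditions.
\begin{enumerate}
\item[(C1)] $x\neq y$.
\item[(C2)] The labels agree.
\item[(C3)] For every decoder $(e,\beta)$ such that $\beta(M_x-M_y)=\lambda\unit_e$ with $\lambda\neq0$, we have $\lambda^{-1}\beta(Q-Q')\in T_e$.
\end{enumerate}
This relation is symmetric. Each side of $\Gamma$ is a copy of the set of labels. A left vertex $u$ is adjacent to a right vertex $v$ if and only if $u$ and $v$ are \emph{not} compatible.

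\paragraph{Runtime and Size.} By \eqref{eq:count} there are at most $K|\cS|^{4(c+2)}$ labels. The scheme depends only on $k$ and $c$. The remaining fields, the sets $T_e$ and the tests can be computed by exhaustive search, in time polynomial in $|\cS|$ and the size of the scheme. The running time now follows from \eqref{eq:field}.

\paragraph{Completeness.} Let $(a_1,\dots,a_k)\in V_1\times\dots\times V_k$ be a clique. Let $Z\in\cS^{m\times4}$ be the matrix whose row $e=(i,j)$ is $Z_e=(\xi,\xi^3)$, where $\xi=(a_i,a_j)$. The $K$ honest labels of $Z$ have coherent tags, and any two of them satisfy (C1) and (C2). They also satisfy (C3), since
\[
\lambda^{-1}\beta(M_x-M_y)Z=Z_e\in T_e .
\]
No label is compatible with itself. So the two copies of these $K$ labels induce a matching of size $K$ in $\Gamma$.

\paragraph{Soundness.} Suppose that $G$ has no $k$-clique, and let $(u_1,v_1),\dots,(u_s,v_s)$ be a triangular matching of $\Gamma$. This means that
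\begin{equation}\label{eq:tri}
u_l,v_l\text{ are incompatible for all }l,\qquad u_l,v_{l'}\text{ are compatible for all }l<l'.
\end{equation}
Every subsequence also satisfies \eqref{eq:tri}. For each of the three conditions, we bound the number of pairs $(u_l,v_l)$ that violate it.

\begin{claim}\label{cl:one}
At most $2m+q$ pairs violate (C1).
\end{claim}
\begin{proof}
Suppose not. Keep $t=2m+q+1$ such pairs and renumber them $1,\dots,t$. The labels $u_l$ and $v_l$ have a common site $x_l$. These sites are distinct, because $u_l$ and $v_{l'}$ satisfy (C1) for $l<l'$.

Let $Z\in\cB^{m\times4}$ be the matrix interpolated from the tags of the last $m$ labels $v_{t-m+1},\dots,v_t$, as in Lemma~\ref{lem:cons}. By the Lagrange formula, $Z$ is a linear combination of these tags with coefficients in $\E[Y]$. Hence $Z$ is coherent.

For $m\le j\le t-m$, apply Lemma~\ref{lem:cons} to $A=\{u_1,\dots,u_j\}$ and $B=\{v_{j+1},\dots,v_t\}$. Each of these sets $B$ contains the last $m$ labels, so every application concerns the same matrix $Z$. Call an index $l$ \emph{central} if $m<l\le t-m$. Taking $j=l$ and $j=l-1$, we see that for every central $l$ both $u_l$ and $v_l$ have share $M_{x_l}Z$.

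Fix $e\in[m]$. There are $q+1$ central indices. By the recovery property of Lemma~\ref{lem:frob}, there are central indices $l<l'$ and a decoder $(e,\beta)$ with $\beta(M_{x_l}-M_{x_{l'}})=\lambda\unit_e$ and $\lambda\ne0$. Since $u_l$ and $v_{l'}$ satisfy (C3), we get
\[
Z_e=\lambda^{-1}\beta(M_{x_l}-M_{x_{l'}})Z\in T_e .
\]
Thus $Z_e\in T_e$ for every $e$. The polynomials $a_1,\dots,a_k$ that witness the coherence of $Z$ are therefore pairwise adjacent vertices of $G$. This is a contradiction.
\end{proof}

\begin{claim}\label{cl:two}
At most $24cm^2$ pairs violate (C2).
\end{claim}
\begin{proof}
Comparing entries and coefficients of $X$ splits \eqref{eq:agree} into $4m+8cm\le12cm$ scalar equations over $\E$. Evaluating a polynomial of one label at the point of the other label is a sum of $r=m$ products, in each of which one factor depends on each label. The same holds for multiplying a row of $M_x$ by a column of coefficients of $\tau'$, and for $M_y$ and $\tau$. So every scalar equation for labels $u,v$ has the form
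\[
\Phi(u,v):=\sum_{i=1}^{2m}\phi_i(u)\,\psi_i(v)=0
\]
for some $\E$-valued functions $\phi_i$ and $\psi_i$.

Fix one such equation, and let $J$ be the set of indices $l$ with $\Phi(u_l,v_l)\neq0$. By \eqref{eq:tri}, the matrix $\big(\Phi(u_l,v_{l'})\big)_{l,l'\in J}$ is triangular with a nonzero diagonal, so it has rank $|J|$. Its rank is also at most $2m$. Summing over the equations proves the claim.
\end{proof}

\begin{claim}\label{cl:three}
At most $4q^5$ pairs violate (C3).
\end{claim}
\begin{proof}
Let $x_l$ and $y_l$ be the sites of $u_l$ and $v_l$. For each pair that violates (C3), record a decoder $(e,\beta)$ that witnesses the violation, together with the vectors $\beta M_{x_l}$ and $\beta M_{y_l}$. By Lemma~\ref{lem:frob} there are at most $q\cdot q^2\cdot q^2=q^5$ possible records.

Suppose that five pairs have the same record, and renumber them $1,\dots,5$. Then there is a single $\lambda\neq0$ with $\beta(M_{x_l}-M_{y_{l'}})=\lambda\unit_e$ for all $l,l'\in[5]$. Let $Q_l$ and $Q'_l$ be the shares of $u_l$ and $v_l$, and put $A_l=\lambda^{-1}\beta Q_l$ and $B_l=\lambda^{-1}\beta Q'_l$. We have
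\[
A_l-B_l\notin T_e\ \text{ for all }l,\qquad A_l-B_{l'}\in T_e\ \text{ for all }l<l' .
\]
For $l<l'$, comparing $A_l-B_{l'}$ with $A_{l'}-B_{l'}$ shows that $A_l\ne A_{l'}$. Comparing it with $A_l-B_l$ shows that $B_l\neq B_{l'}$. Hence
\[
A_1-A_2=(A_1-B_l)-(A_2-B_l),\qquad l=3,4,5,
\]
are three different ways to write a nonzero vector as a difference of two elements of $T_e$. This contradicts Proposition~\ref{prop:sidon}. So each record occurs at most four times.
\end{proof}

Every pair violates at least one of the three conditions. Since $q\ge\max\{m,c,8\}$, the claims give
\[
s\le 3q+24q^3+4q^5<q^6=K^{6/c}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:im}
Let $\eps\in(0,1)$, and let $\mu(\Gamma)$ be any of the following parameters of a bipartite graph $\Gamma$: the largest size of an induced matching, of an acyclic matching, or of a uniquely restricted matching, or the semi-ladder index. It is $\Wone$-hard to distinguish $\mu(\Gamma)\ge K$ from $\mu(\Gamma)<K^\eps$, with parameter $K$. In particular, $\mu$ has no FPT approximation with ratio $k^{1-\eps}$ unless $\Wone=\FPT$.
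\end{cor}
\begin{proof}
Every induced matching is acyclic, and every acyclic matching is uniquely restricted. Given a uniquely restricted matching, draw an arc from its edge $(u,v)$ to another of its edges $(u',v')$ whenever $u$ is adjacent to $v'$. A directed cycle would give a second perfect matching on the endpoints. So we can order the edges with all arcs pointing backwards, and this makes the matching triangular.

The first three cases now follow from Theorem~\ref{thm:im} with $c=\lceil6/\eps\rceil$. For the semi-ladder index, we output the bipartite complement of $\Gamma$.
\end{proof}

\begin{remark}\label{rem:bicliques}
The soundness of Theorem~\ref{thm:im} cannot be obtained by excluding bicliques, as is done in \cite{CCK20}. Suppose that $(a_1,\dots,a_k)$ is a clique except for one missing edge $e$, and form honest labels as in the completeness proof. Two of them are incompatible only if $P_x(b)=P_y(b)$ for some $b\in O_e$. For each $b\in O_e$, color the elements of $\F$ red or blue at random. Put $x$ on the left if all the values $P_x(b)$ are red, and on the right if all are blue. Then the two sides are completely compatible, and each has expected size $K/2^{\ell_e}$, which is $K^{1-o(1)}$ as $k$ grows.
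\end{remark}

\section{Inapproximability of Colorful Biclique}\label{sec:bic}

We now compose the line scheme with a Clique instance. The exponent of the output size grows with $m$, but it is only an $O(1/p)$ fraction of $m$.

\begin{lemma}\label{lem:bic}
Let $p,K,s,m$ be as in Lemma~\ref{lem:lines}. There is an algorithm that takes an $n$-vertex instance $G$ of Multicolored $m$-Clique and outputs a $K$-partite graph $H$ such that the following holds.
\begin{description}
\item[Size:] The running time, and hence the size of $H$, is at most $f(p,K)\cdot n^{O(m/p)}$. Here $f$ is computable and the constant in the exponent is absolute.
\item[Completeness:] If $G$ has an $m$-clique, then $H$ has a $K$-clique.
\item[Soundness:] If $G$ has no $m$-clique, then $H$ has no colorful $s$-biclique.
\end{description}
\end{lemma}
\begin{proof}
Index the parts of $G$ by $I$. Define labels for the line scheme with $r=p$ and $w=1$, and identify the vertices of $G$ with distinct elements of $\cS$.

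Consider an ordered pair of labels $u=(x,Q,\tau)$ and $v=(y,Q',\tau')$. For every $h\in I$ with $N_x(h)\subseteq C_y$, define $z_h(u,v)\in\cS$ as follows. Take the entry of $Q$ that corresponds to the line $\{h\}\cup N_x(h)$, and subtract the entries of $Q'$ that correspond to the points of $N_x(h)$. We say that $(u,v)$ \emph{passes} if every such $z_h(u,v)$ is a vertex of $V_h$, and these vertices are pairwise adjacent in $G$. If $Q=M_xZ$ and $Q'=M_yZ$ for some $Z\in\cB^m$, then
\begin{equation}\label{eq:decode}
z_h(u,v)=Z_h .
\end{equation}
The vertices of $H$ are the labels, partitioned by site. Two labels $u,v$ with different sites are adjacent if they agree and both $(u,v)$ and $(v,u)$ pass.

\paragraph{Runtime and Size.} By \eqref{eq:count} there are at most $K|\cS|^{5m/p}$ labels. Since $m\geq p$, the bound follows from \eqref{eq:field}.

\paragraph{Completeness.} Let $Z\in\cS^m$ list the vertices of an $m$-clique. Its $K$ honest labels agree with each other, and every ordered pair of them passes by \eqref{eq:decode}.

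\paragraph{Soundness.} Suppose that $A,B$ is a colorful $s$-biclique of $H$. Each side meets $s\geq r$ sites. By Lemma~\ref{lem:cons}, there is a $Z\in\cB^m$ such that every label of $A\cup B$ at a site $x$ has share $M_xZ$.

Fix distinct $h,h'\in I$. By the recovery property of Lemma~\ref{lem:lines}, there are $u\in A$ and $v\in B$ for which both $z_h(u,v)$ and $z_{h'}(u,v)$ are defined. The pair $(u,v)$ passes, so by \eqref{eq:decode} the elements $Z_h$ and $Z_{h'}$ are adjacent vertices of $V_h$ and $V_{h'}$. As this holds for all $h\neq h'$, the graph $G$ has an $m$-clique.
\end{proof}

The soundness $s$ is a multiple of $\ln K$ that depends only on $p$, and $p$ can be as large as we like. This gives the next theorem. Its proof follows the last step of \cite{Lae26} and appears in Appendix~\ref{sec:app}.

\begin{theorem}\label{thm:bic}
Assume the Clique Hypothesis. Let $g$ be a computable integer function such that $1\le g(K)\le K/2$ for $K\geq2$ and $g(K)/\ln K$ is unbounded. Then, for every function $F$, no algorithm running in time $F(K)\cdot N^{O(1)}$ distinguishes the following two cases for an $N$-vertex $K$-partite graph $H$.
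\begin{description}
\item[Completeness:] $H$ has a $K$-clique.
\item[Soundness:] $H$ has no colorful $g(K)$-biclique.
\end{description}
\end{theorem}

The counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54} shows that the growth condition on $g$ cannot be dropped without proving PIH. The same argument is used in \cite{CCK20} to pass from bicliques to dense subgraphs.

\begin{prop}\label{prop:pih}
If PIH is false and $g(K)=O(\log K)$, then the two cases of Theorem~\ref{thm:bic} can be distinguished in FPT time.
\end{prop}
\begin{proof}
Choose $C\ge1$ with $s:=g(K)\le C\ln K$ for all $K\ge 2$, and let $\eps=1/(8C)$. Bounded values of $K$ can be handled by brute force, so assume that $K$ is large. View $H$ as a $2$-CSP with one variable for each part and one adjacency constraint for each pair of parts. It is satisfiable in the completeness case. We show that in the soundness case every assignment satisfies less than a $1-\eps$ fraction of the constraints, which proves the proposition.

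Suppose otherwise. Then there are $K$ vertices, one from each part, that induce a graph of average degree $d\geq(1-\eps)(K-1)$. By convexity, some $s$ of these vertices have at least
\[
K\binom{d}{s}\Big/\binom Ks\ \ge\ K\left(\frac{d-s}{K}\right)^s\ \geq\ K(1-2\eps)^s\ \ge\ Ke^{-4\eps s}\ \ge\ \sqrt K\ \ge\ s
\]
common neighbors among the others. This is a colorful $s$-biclique, a contradiction.
\end{proof}

\section{Open Problem}\label{sec:open}

The colors are essential to our proof of Theorem~\ref{thm:bic}. An uncolored biclique may take many labels from only two sites, and then Lemma~\ref{lem:cons} does not apply. For the exact problem, Lin \cite{L18} overcame the absence of colors by using threshold graphs. We do not know how to do so while keeping a polynomial gap.

\begin{center}
\textit{Does the Clique Hypothesis rule out an FPT approximation with ratio $k^{1-\eps}$\\ for the uncolored balanced Biclique problem?}
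\end{center}

It also remains open whether bipartite Induced Matching is hard for every ratio $o(k)$ under $\Wone\neq\FPT$. The corresponding question is open for Clique as well \cite{Lae26}.

\begin{thebibliography}{GLRSW24}

\bibitem[CCK$^+$20]{CCK20} P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi, D.~Nanongkai, and L.~Trevisan. From Gap-Exponential Time Hypothesis to fixed parameter tractable inapproximability: Clique, dominating set, and more. \emph{SIAM J. Comput.}, 49(4):772--810, 2020.

\bibitem[CFLL25]{CFLL25} Y.~Chen, Y.~Feng, B.~Laekhanukit, and Y.~Liu. Simple combinatorial construction of the $k^{o(1)}$-lower bound for approximating the parameterized $k$-Clique. In \emph{SOSA}, 2025.

\bibitem[Cla26]{Cla26} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.

\bibitem[CLN13]{CLN13} P.~Chalermsook, B.~Laekhanukit, and D.~Nanongkai. Graph products revisited: Tight approximation hardness of induced matching, poset dimension and more. In \emph{SODA}, 2013.

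\bibitem[CLZ26]{CLZ26} Y.~Chen, B.~Laekhanukit, and Y.~Zheng. Subspace recovery and polynomial inapproximability of parameterized $k$-Clique. arXiv:2612.22155, 2026.

\bibitem[DF13]{DF13} R.~G. Downey and M.~R. Fellows. \emph{Fundamentals of Parameterized Complexity}. Springer, 2013.

\bibitem[ERRS09]{ERRS09} K.~Elbassioni, R.~Raman, S.~Ray, and R.~Sitters. On the approximability of the maximum feasible subsystem problem with 0/1-coefficients. In \emph{SODA}, 2009.

\bibitem[GHL01]{GHL01} M.~C. Golumbic, T.~Hirst, and M.~Lewenstein. Uniquely restricted matchings. \emph{Algorithmica}, 31(2):139--154, 2001.

\bibitem[GLRSW24]{GLRSW24} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Parameterized Inapproximability Hypothesis under Exponential Time Hypothesis. In \emph{STOC}, 2024.

\bibitem[KK22]{KK22} Karthik C.~S. and S.~Khot. Almost polynomial factor inapproximability for parameterized $k$-Clique. In \emph{CCC}, 2022.

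\bibitem[KST54]{KST54} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem[Lae26]{Lae26} B.~Laekhanukit (editor). A note on total FPT-inapproximability of $k$-Clique from the $k$-Clique Hypothesis. arXiv:2612.26260, 2026.

\bibitem[Lin18]{L18} B.~Lin. The parameterized complexity of the $k$-Biclique problem. \emph{J. ACM}, 65(5), 2018.

\bibitem[Lin21]{L21} B.~Lin. Constant approximating $k$-Clique is W[1]-hard. In \emph{STOC}, 2021.

\bibitem[LRSZ20]{LRSZ20} D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. In \emph{SODA}, 2020.

\bibitem[Man26]{M26} P.~Manurangsi. On the computational complexity of (extended) threshold dimension and (semi-)ladder index. arXiv:2607.28355, 2026.

\bibitem[MN14]{MN14} M.~A. Maddah-Ali and U.~Niesen. Fundamental limits of caching. \emph{IEEE Trans. Inf. Theory}, 60(5):2856--2867, 2014.

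\bibitem[MRS21]{MRS21} P.~Manurangsi, A.~Rubinstein, and T.~Schramm. The Strongish Planted Clique Hypothesis and its consequences. In \emph{ITCS}, 2021.

\bibitem[MS09]{MS09} H.~Moser and S.~Sikdar. The parameterized complexity of the induced matching problem. \emph{Discrete Appl. Math.}, 157(4):715--727, 2009.

\bibitem[Ope26]{Ope26} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem[PS94]{PS94} A.~Polishchuk and D.~A. Spielman. Nearly-linear size holographic proofs. In \emph{STOC}, 1994.

\bibitem[SV82]{SV82} L.~J. Stockmeyer and V.~V. Vazirani. NP-completeness of some generalizations of the maximum matching problem. \emph{Inf. Process. Lett.}, 15(1):14--19, 1982.

\end{thebibliography}

\appendix

\section{Hardness under the Clique Hypothesis}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:bic}]
Suppose that an algorithm $\mathcal{A}$ distinguishes the two cases in time $F(K)\cdot N^{O(1)}$. For every prime $p$ we define a procedure $\mathcal{A}_p$, whose input is an $n$-vertex graph $G_0$ and an integer $k\le n$.
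\begin{enumerate}
\item Find the least $K\ge2$ with $g(K)\ge s:=\lceil8p^{2p+1}\ln K\rceil$. It exists because $g(K)/\ln K$ is unbounded, and it satisfies $s\le K$. Compute the objects of Lemma~\ref{lem:lines}. If $m>k$, stop without an answer.
\item Write $k=k_1+\dots+k_m$ with $1\le k_i\le\lceil k/m\rceil$. Build an $m$-partite graph $G$ whose $i$th part consists of the $k_i$-cliques of $G_0$. Join two cliques from different parts if they are disjoint and their union is a clique. Then $G$ has at most $m\cdot n^{2k/m}$ vertices, and it has an $m$-clique if and only if $G_0$ has a $k$-clique.
\item Apply Lemma~\ref{lem:bic} to $G$, run $\mathcal{A}$ on the resulting graph $H$, and return its answer.
\end{enumerate}

\paragraph{Correctness.} If $G_0$ has a $k$-clique, then $H$ has a $K$-clique. Otherwise $H$ has no colorful $s$-biclique, and hence no colorful $g(K)$-biclique. So every answer that $\mathcal{A}_p$ returns is correct.

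\paragraph{Runtime.} The numbers $K$ and $m$ depend only on $p$, and $m\geq p$. For $k\ge m$, the procedure $\mathcal{A}_p$ therefore answers in time $b_p\cdot n^{Ck/p}$. Here $b_p$ does not depend on $n$ or $k$, and $C$ depends only on $\mathcal{A}$.

Now run brute-force search in parallel with the procedures $\mathcal{A}_p$ for all primes $p\le k$, and return the first answer. This is a single correct algorithm for $k$-Clique. For every fixed $p$ and all sufficiently large $k$, we have $m\le k$ and $b_p\le k\le n$. The running time is then $n^{O(k/p)}$, with a constant that does not depend on $p$. Since $p$ is arbitrary, the algorithm runs in time $n^{o(k)}$, contradicting Hypothesis~\ref{hyp:clique}.
\end{proof}

\end{document}
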